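\documentclass[letterpaper]{article}

\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{defs}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}

\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\bigO}{\mathcal{O}}

\title{A Wallis-type proof of the volume conjecture\\ for Whitehead chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short proof of van der Veen's asymptotic formula for the colored Jones polynomials of Whitehead chains. A discrete form of Wallis' argument replaces the contribution of each clasp by an explicit product. The constant term, which we correct, comes out in closed form.
\end{abstract}

\section{Introduction}

For a link $L$ let $J_N(L)$ be its $N$-colored Jones polynomial, normalized to be $1$ on the unknot. Let $\Vol(L)$ be the simplicial volume of $\mathbb{S}^3-L$, scaled to agree with the hyperbolic volume when $L$ is hyperbolic. The first of these invariants is expected to determine the second.

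\begin{conj} (\textbf{Volume conjecture}) \cite{Kashaev}, \cite{MM}\\
Every knot $K$ satisfies
$$\lim_{N\to\infty}\frac{2\pi}{N}\log|J_N(K)(e^{\frac{2\pi i}{N}})| = \Vol(K).$$
\end{conj}

\noindent The same equality holds for the twisted Whitehead links \cite{Zheng} and for the Borromean rings \cite[Appendix A]{GL}. Van der Veen \cite{vdV} placed these examples in one family, built from three tangles with two upper and two lower ends. The tangle Twist is a full twist of two strands, Belt is a pair of vertical strands with a ring around them, and Clasp is a cup and a cap hooked into each other with two crossings. Their handedness is that of \cite[figure 1]{vdV}.

\begin{defs}
For integers $a$, $b\geq 1$ and $c,d\geq 0$, stack $a$ Twists, $b$ Belts, $c$ Clasps and $d$ mirrored Clasps, where a negative $a$ stands for $|a|$ mirrored Twists. The closure of this stack is the Whitehead chain $W_{a,b,c,d}$.
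\end{defs}

\noindent We use the framings behind the formulas of \cite{vdV}. All components have framing zero, except that for $c=d=0$ the two closed strands are framed by the annulus between them. We write $x\sim y$ if $x/y\to1$ as $N\to\infty$.

\medskip
\noindent\textbf{Main theorem.} \emph{Suppose that $b=1$ and $c+d\geq1$, or that $b\geq2$ and $N$ runs through the odd integers. Then}
$$J_N(W_{a,b,c,d})(e^{\frac{2\pi i}{N}}) \sim \exp\left(\frac{1}{2\pi}\left\{(\Vol(W_{a,b,c,d})+ i\,\CS)N+\mathrm{D}\log N+ \mathrm{E}\right\}\right).$$
\begin{enumerate}
\item[-] \emph{Here $\CS=\frac{-4a+c-d}{8}2\pi^2$ for $c+d=1$, and $\CS=\frac{-4a-7c+7d}{8}2\pi^2$ for $c+d\neq1$.}
\item[-] \emph{For $b\geq2$ we have $\mathrm{D}=2\pi b$ and $\mathrm{E}=\mathrm{E}_0$, where}
$$\mathrm{E}_0=-2\pi(c+d)\log2+\frac{4a+3c-3d}{4}2\pi^2 i.$$
\item[-] \emph{For $b=1$ we have $\mathrm{D}=3\pi$ and, with the principal logarithm,}
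$$\mathrm{E}=\mathrm{E}_0+\pi\log\frac{2}{c+d-(4a-c+d)i}.$$
\end{enumerate}
\emph{If $b\geq 2$ and $N$ is even, then $J_N(W_{a,b,c,d})(e^{\frac{2\pi i}{N}})=0$.}
\medskip

This is the main theorem of \cite{vdV}, with three corrections to the arXiv text. First, the case $b=1$, $c=d=0$ is not excluded there, but the formula is false in that case for every $a$. We show this at the end of section 2. Second, the term $2\pi(c+d)\log 2$ is printed there with a plus sign, although lemmas 3 and 5 of that paper give the minus sign found here. Third, for $b=1$ the constant $\mathrm{E}$ is given there by an integral over $\mathbb{R}^{c+d+1}$. That integral yields our value once the absolute value signs in it are removed and $4a+c-d$ is replaced by $4a-c+d$.

The proof in \cite{vdV} extends Zheng's treatment \cite{Zheng} of a single clasp. It expands the invariant into a $(c+d+1)$-fold sum and locates the largest term with a potential function of two variables. It then estimates that term by Stirling's series, splits the sum into a central and a far part, compares the central part with an integral, and argues that the integral is not zero. Later work uses Poisson summation and the saddle point method, for Whitehead chains at a different root of unity \cite{Wong} and for twisted Whitehead links \cite{JM}. Sums of positive terms are easier, and give the exponential growth rate in the cases treated in \cite{GL} and \cite{vdV2}. For a general chain with one belt, however, the terms oscillate.

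Our proof removes the inner sums before any limit is taken. The idea is borrowed from the classical proof of Wallis' product, in which $\int_0^\pi\sin^{2n}x\,dx$ is trapped between the integrals of the two neighboring odd powers. A clasp contributes a discrete version of this integral, and summation by parts evaluates its two neighbors exactly (lemma 2). We claim no novelty for the evaluation as an identity, since it can also be extracted from the $q$-binomial theorem. What we have not seen before is its use to trap the clasp. After this step there is a single sum of explicit products. The midpoint rule for a smooth function produces the volume, and the usual dominated convergence form of Laplace's method produces one Gaussian integral, which is visibly nonzero.

From quantum topology we use Zheng's values of the three tangles, which are also the starting point of \cite{vdV}. The standard facts on volume that we use are stated in the proof of lemma 4. No asymptotic estimate is taken from any of these papers.

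\section{Proof of the main theorem}

We first write the invariant as a sum. We then state three lemmas, which are proved in section 3, and deduce the theorem from them. Throughout, $N\geq2$ and
$$m=c+d,\qquad \beta=4a-c+d,\qquad h=\frac{\pi}{2N},\qquad M=\frac{N-1}{2}.$$
Put $s_j=2\sin(2jh)$, and for $0\leq n\leq N-1$ put
$$S_{n,k}=\prod_{j=1}^n\frac{s_{k+j}^2}{s_j},\qquad A_n=\sum_{k=0}^{N-1-n}S_{n,k},\qquad \chi_n=\exp\left(\frac{n(n+1-N)}{2N}\pi i\right).$$
The last formula also defines $\chi_M$ when $M$ is not an integer. We abbreviate $J_N(W_{a,b,c,d})(e^{\frac{2\pi i}{N}})$ to $J$. The following is lemma 1 of \cite{vdV}, and we include its derivation.

\begin{lem}
Let $\phi_N=(-e^{-\pi i/N})^{c-d}$ if $m=1$, and $\phi_N=(-1)^{(N-1)(c-d)}$ if $m\neq1$. Then
$$J=\begin{cases}
\phi_N\sum_{n=0}^{N-1}(2n+1)\chi_n^{\beta}A_n^m & \text{if } b=1,\\[2pt]
\phi_N N^b\chi_M^{\beta}A_M^m & \text{if $b\geq2$ and $N$ is odd},\\[2pt]
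0 & \text{if $b\geq2$ and $N$ is even}.
\end{cases}$$
\end{lem}

\begin{proof}
Let $V_j$ be the $j$-dimensional irreducible representation of quantum $sl_2$ at a generic parameter $t$. Its quantum dimension is $[j]=\frac{t^{j/2}-t^{-j/2}}{t^{1/2}-t^{-1/2}}$. By \cite[section 2]{Zheng}, Twist, Belt and Clasp act on the summand $V_{2n+1}$ of $V_N\otimes V_N=\bigoplus_{n=0}^{N-1}V_{2n+1}$ by the scalars
$$T_n=t^{n(n+1)},\qquad B_n=\frac{[N(2n+1)]}{[2n+1]},$$
$$C_n(t)=f(t)\,t^{N(N-1)/2}\sum_{k=0}^{N-1-n}t^{-N(n+k)}\prod_{j=1}^n\frac{(1-t^{N-k-j})(1-t^{k+j})}{1-t^j}.$$
The factor $f(t)=t^{(N^2-1)/2}$ cancels the writhe of the two crossings of the clasp. These are self-crossings only when $m=1$, so for $m\geq2$ our framing requires $f=1$ instead. Mirroring inverts $t$, and closing a tangle takes its quantum trace. Hence
$$J_N(W_{a,b,c,d})(t)=\sum_{n=0}^{N-1}\frac{[2n+1]B_n}{[N]}\,B_n^{b-1}\,T_n^a\,C_n(t)^c\,C_n(t^{-1})^d.$$

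Now let $t^{1/2}\to e^{\pi i/N}$. The first factor equals $\sum_{j=-n}^n t^{jN}$ and tends to $2n+1$. If $2n+1=N$, this says that $B_n\to N$. Otherwise $B_n\to0$, because only its numerator vanishes. At the limit we also have
$$T_n=\chi_n^4,\qquad (1-t^{-j})(1-t^j)=s_j^2,\qquad \prod_{j=1}^n(1-t^j)=\chi_n s_1\cdots s_n.$$
So $C_n(t)=(-1)^{N-1}f\,\chi_n^{-1}A_n$, and $C_n(t^{-1})$ is its complex conjugate. Finally $(-1)^{N-1}f=-e^{-\pi i/N}$ when $m=1$.
\end{proof}

\noindent The main step is to compare the sum $A_n$ with the product
$$P_n=\frac{\prod_{j=-n}^{n}2\cos(jh)}{\prod_{j=0}^{n}2\sin((2j+1)h)}.$$

\begin{lem}
For $1\leq n\leq N-1$ we have
$$P_n\leq A_n\leq\left(1+\frac1{2n}\right)\left(1+\frac1{N-n}\right)P_n.$$
Moreover $A_n\leq3P_n$ for all $0\leq n\leq N-1$.
\end{lem}

\noindent The size of $A_n$ can now be read off from the product. Let $v_8=8\Lambda(\frac\pi4)$ be the volume of the regular ideal octahedron, where $\Lambda(y)=-\int_0^y\log|2\sin u|\,du$, and set
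$$R_N=\frac12\exp\left(\frac{v_8N}{2\pi}\right),\qquad x_n=\frac{n-M}{\sqrt N}.$$

\begin{lem}
$\mathrm{a)}$ For each fixed $X>0$ we have $A_n\sim R_N\,e^{-\pi x_n^2/2}$, uniformly over all $n$ with $|x_n|\leq X$.\newline
$\mathrm{b)}$ For large $N$ we have $A_n\leq3R_N\,e^{2-|x_n|}$ for all $0\leq n\leq N-1$.
\end{lem}

\noindent The last ingredient is the known value of the volume.

\begin{lem}
$\Vol(W_{a,b,c,d})=mv_8$.
\end{lem}

\begin{proof} (of the main theorem)
We have $\chi_M=e^{-\pi i(N-1)^2/(8N)}\sim e^{\pi i/4-\pi iN/8}$. Also $\phi_N\to e^{\pi i(c-d)}$ if $m=1$, while $\phi_N=e^{\pi i(c-d)(1-N)}$ if $m\neq1$. Together with lemma 4 this gives, in both cases,
\begin{equation}\label{eq:lead}
\phi_N\chi_M^\beta R_N^m\sim\exp\left(\frac1{2\pi}\left\{(\Vol(W_{a,b,c,d})+i\,\CS)N+\mathrm{E}_0\right\}\right).
\end{equation}
For odd $N$ lemma 3a gives $A_M\sim R_N$. So all claims about $b\geq2$ follow from lemma 1 and \eqref{eq:lead}.

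Let $b=1$ and $m\geq1$. Completing the square gives $\chi_n=\chi_Me^{\pi ix_n^2/2}$, and therefore
$$\frac{J}{\phi_N\chi_M^\beta R_N^m\,N^{3/2}}=\frac1{\sqrt N}\sum_{n=0}^{N-1}\frac{2n+1}{N}\,e^{\pi i\beta x_n^2/2}\left(\frac{A_n}{R_N}\right)^m.$$
The right side is the integral of a step function, equal to the $n$-th summand on the interval of length $1/\sqrt N$ centered at $x_n$, and zero outside these intervals. By lemma 3a these step functions converge pointwise to $e^{-\pi(m-i\beta)x^2/2}$. By lemma 3b their absolute values are bounded by a fixed multiple of $e^{-m|x|}$. By dominated convergence the right side tends to
$$\int_{-\infty}^{\infty}e^{-\pi(m-i\beta)x^2/2}\,dx=\sqrt{\frac{2}{m-i\beta}},$$
with the principal square root. With \eqref{eq:lead} this gives the stated $\mathrm{D}$ and $\mathrm{E}$.
\end{proof}

\noindent\textbf{The excluded case.} Let $b=1$ and $m=0$. Pairing $n$ with $N-1-n$ in lemma 1 gives $J=N\sum_{n \bmod N}e^{2\pi ian(n+1)/N}$. For $a=0$ this is $N^2$, which contradicts $\mathrm{D}=3\pi$. For $a\neq0$ it vanishes whenever $4a$ divides $N$, since the shift $n\mapsto n+N/(2a)$ then changes the sign of every term.

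\section{Proof of the lemmas}

In the first proof $A_n$ plays the role of $\int_0^\pi\sin^{2n}x\,dx$, and $I_n$ plays that of $\int_0^\pi\sin^{2n+1}x\,dx$.

\begin{proof} (of lemma 2)
Define
$$I_n=\sum_{k=0}^{N-1-n}S_{n,k}\sin((2k+n+1)h).$$
The $S_{n,k}$ in this sum are positive, so $I_n\leq A_n$. We show that $I_n=P_n$, and then bound $A_n$ from above in terms of $I_{n-1}$.

To begin with, $I_0=\sum_{k=0}^{N-1}\sin((2k+1)h)=1/\sin h=P_0$. Now fix $1\leq n\leq N-1$ and write $\alpha=nh$ and $\theta_k=(2k+n)h$. Then
$$I_{n-1}=\sum_{k=0}^{N-n}S_{n-1,k}\sin\theta_k,\qquad s_{k+n}=2\sin(\theta_k+\alpha),\qquad s_k=2\sin(\theta_k-\alpha).$$
The definition of $S_{n,k}$ gives $S_{n,-1}=S_{n,N-n}=0$ and
\begin{equation}\label{eq:shift}
s_{k+n}^2S_{n-1,k}=s_nS_{n,k},\qquad s_k^2S_{n-1,k}=s_nS_{n,k-1}.
\end{equation}
Subtracting the two identities
$$4\sin^2(\theta\pm\alpha)\cos(\theta\mp2\alpha)=2\cos(\theta\mp2\alpha)-\cos(\theta\pm4\alpha)-\cos3\theta$$
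at $\theta=\theta_k$, and using $s_n=2\sin2\alpha$, we get
$$s_{k+n}^2\cos(\theta_k-2\alpha)-s_k^2\cos(\theta_k+2\alpha)=4s_n\cos^2\alpha\,\sin\theta_k.$$
Multiply this by $S_{n-1,k}/s_n$ and sum over $0\leq k\leq N-n$. By \eqref{eq:shift} the result is
\begin{equation}\label{eq:rec}
\begin{split}
4\cos^2\alpha\;I_{n-1}&=\sum_{k=0}^{N-1-n}S_{n,k}\bigl(\cos(\theta_k-2\alpha)-\cos(\theta_{k+1}+2\alpha)\bigr)\\
&=2\sin((2n+1)h)\,I_n.
\end{split}
\end{equation}
The products $P_n$ satisfy the same recursion, so $I_n=P_n$. This proves the lower bound.

For the upper bound use $4\cos\alpha\sin\theta_k=s_{k+n}+s_k$. With \eqref{eq:shift} and $s_0=s_N=0$ it gives
$$4\cos\alpha\;I_{n-1}=s_n\sum_{k=0}^{N-1-n}S_{n,k}\left(\frac1{s_{k+n}}+\frac1{s_{k+1}}\right)\geq\frac{s_nA_n}{\cos((n-1)h)}.$$
The inequality holds because $\frac1u+\frac1v\geq\frac4{u+v}$ for $u,v>0$, and $s_{k+n}+s_{k+1}\leq4\cos((n-1)h)$. Eliminating $I_{n-1}$ by \eqref{eq:rec}, we find
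$$\frac{A_n}{P_n}\leq\frac{\sin((2n+1)h)}{\sin(2nh)}\cdot\frac{\cos((n-1)h)}{\cos(nh)}\leq\frac{2n+1}{2n}\cdot\frac{N-n+1}{N-n}.$$
The last step uses $\cos(jh)=\sin((N-j)h)$ and the fact that $\frac{\sin u}{u}$ decreases on $(0,\pi)$. The right side is at most $3$, and $A_0/P_0=N\sin h\leq\frac\pi2$.
\end{proof}

\begin{proof} (of lemma 3)
a) Let $r=n-M$ satisfy $|r|\leq X\sqrt N$. The implied constants below depend only on $X$. By lemma 2 we have $A_n/P_n=1+\bigO(N^{-1})$, so it is enough to estimate the numerator and the denominator of $P_n$.

Put $F(y)=\int_{-y}^{y}\log(2\cos u)\,du$. The integrand is smooth on $[-\frac\pi3,\frac\pi3]$, and
$$F(\tfrac\pi4)=\Lambda(\tfrac\pi4)-\Lambda(\tfrac{3\pi}4)=\frac{v_8}{4},\qquad F'(\tfrac\pi4)=\log2,\qquad F''(\tfrac\pi4)=-2.$$
Since $(n+\frac12)h=\frac\pi4+rh$, the midpoint rule and Taylor's formula show that the logarithm of the numerator is
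$$\frac1hF\left(\frac\pi4+rh\right)+\bigO(N^{-1})=\frac{v_8N}{2\pi}+r\log2-\frac{\pi x_n^2}{2}+\bigO(N^{-1/2}).$$

The denominator is $Q_n=u_0\cdots u_n$, where
$$u_j=2\sin((2j+1)h)=2\cos(2(j-M)h).$$
The numbers $u_0,\dots,u_{N-1}$ are the distances from $1$ to the roots of $z^N+1$, so their product is $2$. As $u_j=u_{N-1-j}$, this says that $Q_nQ_{N-2-n}=2$. The indices $n$ and $N-2-n$ differ by $2r+1$, and $u_j=2+\bigO(N^{-1})$ for all $j$ between them. Hence $Q_n/Q_{N-2-n}=2^{2r+1}(1+\bigO(N^{-1/2}))$. Multiplying the two relations gives $Q_n=2^{r+1}(1+\bigO(N^{-1/2}))$, and so
\begin{equation}\label{eq:gauss}
\log(P_n/R_N)=-\frac{\pi x_n^2}{2}+\bigO(N^{-1/2}).
\end{equation}

b) The ratio $P_n/P_{n-1}$ is the value at $\alpha=nh$ of $2\cos^2\alpha/\sin(2\alpha+h)$. This function decreases on $[0,\frac\pi2-h]$, because its logarithmic derivative is
$$-\frac{2\cos(\alpha+h)}{\cos\alpha\,\sin(2\alpha+h)}.$$
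Thus the piecewise linear function $g_N$ on $[x_0,x_{N-1}]$ that interpolates the values $g_N(x_n)=\log(P_n/R_N)$ is concave. By \eqref{eq:gauss} it converges to $-\pi x^2/2$ uniformly on $[-1,1]$. For large $N$ we therefore have $g_N\leq1$ on $[-1,1]$ and $g_N(\pm1)\leq g_N(0)-1$. Concavity then gives $g_N(x)\leq g_N(0)-|x|$ for $|x|\geq1$. So $g_N(x)\leq2-|x|$ on the whole domain, and the claim follows from $A_n\leq3P_n$.
\end{proof}

\begin{proof} (of lemma 4)
We use three standard facts.
\begin{enumerate}
\item[(i)] The Whitehead link $W_{0,1,1,0}$ and its mirror image $W_{0,1,0,1}$ are hyperbolic of volume $v_8$ \cite{Thurston}.
\item[(ii)] If the closures of the tangles $\mathrm{Belt}\circ Y$ and $\mathrm{Belt}\circ Z$ are hyperbolic, then so is their belted sum, the closure of $\mathrm{Belt}\circ Y\circ Z$, and its volume is the sum of their volumes \cite{Adams}.
\item[(iii)] Simplicial volume vanishes on Seifert fibered spaces and is additive under gluing along incompressible tori \cite{Soma}.
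\end{enumerate}
A full twist along the disk spanned by a belt changes $a$ by one and preserves the complement up to homeomorphism, so we may take $a=0$. For $b=1$ and $m\geq1$ the lemma follows from (i) and (ii) by induction on $m$. The exterior of $W_{0,1,0,0}$ is $\Sigma\times\mathbb{S}^1$, where $\Sigma$ is a disk with two holes, so its volume is zero. Finally, adding a belt parallel to an existing one glues a copy of $\Sigma\times\mathbb{S}^1$ to the exterior along an incompressible torus. By (iii) this does not change the volume.
\end{proof}

\end{document}
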